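\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The $\hat G$-Index of the Davis Hyperbolic 4-Manifold from One Coxeter Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof, by hand, of the formula of Ratcliffe and Tschantz for the $\hat G$-index of the fully symmetric spin structure of the Davis hyperbolic 4-manifold. The spin structure is the kernel of a retraction of the pin cover of a Coxeter group, and the index is a sum of five terms, one for each vertex of the Coxeter simplex.
\end{abstract}

\subjclass{57M50, 58J20, 53C27}
\keywords{Davis manifold, harmonic spinor, Coxeter group, $G$-spin theorem}

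\maketitle

\section{Introduction}\label{S:1}

Let $M=\Gamma\backslash H^4$ be an oriented, closed, hyperbolic 4-manifold. By Theorems 2.1 and 2.2 of \cite{RRT}, the spin structures on $M$ correspond to the \emph{lifts} of $\Gamma$, that is, to the subgroups $\hat\Gamma$ of $\Spin^+(4,1)$ that project isomorphically onto $\Gamma$, and the symmetry group of a spin structure is $\hat G=N(\hat\Gamma)/\hat\Gamma$, where $N(\hat\Gamma)$ is the normalizer in $\Spin^+(4,1)$. The spin structure is \emph{fully symmetric} if $\hat G$ maps onto the group of orientation-preserving isometries of $M$.

Let $\rho^\pm$ be the representations of $\hat G$ on the spaces $\mathcal H^\pm$ of positive and negative harmonic spinors. They are \emph{spinorial}, meaning that the central element $-1$ acts as minus the identity. The \emph{$\hat G$-index} is the element $\Spin(\hat G,M)=\rho^+-\rho^-$ of the representation ring $R(\hat G)$. We write $\chi$ for its character, whose values are called \emph{spin numbers}.

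From now on, $M$ is the Davis manifold \cite{D}. Ratcliffe, Ruberman, and Tschantz \cite{RRT} used an isometry of order 15 to find a spin structure on $M$ with $\dim(\mathcal H^+\oplus\mathcal H^-)\ge 20$. Ratcliffe and Tschantz \cite{RT2} then proved that $M$ has exactly one fully symmetric spin structure, and that its $\hat G$-index is a difference of two irreducible representations of dimension 12. Their proof uses quaternionic matrices, a computer calculation with 120 generators of $\Gamma$, the 54 conjugacy classes and irreducible representations of $\hat G$, and a determination of the fixed points of each class.

We prove the same result, Theorem \ref{T:main} below, without these calculations. Davis obtained $\Gamma$ as the kernel of a map from the $(5,3,3,5)$ Coxeter group onto a finite group, cf.\ \cite{D,EM}. We lift this map to the Clifford algebra, using a presentation of the kind that Morris \cite{Mo} gave for finite reflection groups. The lifted map yields both the spin structure and the signs in the $G$-spin theorem. Isolated fixed points occur only at vertices of Coxeter simplices, and there are just three types of vertices up to symmetry. The proof ends with a comparison of nine pairs of numbers.

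The formula for the index is due to \cite{RT2}, and so are several ideas that we reuse: fixed surfaces contribute nothing because their normal bundles are flat; an isolated fixed point contributes the reciprocal of a difference of traces; the inside-out isometry pairs off contributions; and conjugation by $(1,-1)$ disposes of half of $\hat G$. No result of \cite{RT2} is assumed. Besides the description of spin structures above, we quote classical facts about the 120-cell, the construction \cite{D} and the isometry group \cite{RT1} of $M$, and the $G$-spin theorem.

The plan of the paper is as follows. In Section 2, we describe $M$ in terms of a Coxeter simplex. In Section 3, we construct the spin structure. In Section 4, we establish what we need to know about $\hat G$. In Section 5, we find the contribution of each vertex to $\chi$. In Section 6, we determine the $\hat G$-index.

\section{The Davis 4-Manifold and the $(5,3,3,5)$ Simplex}\label{S:2}

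Let $x\circ y$ be the Lorentzian inner product of $\mathbb R^{4,1}$. The Coxeter simplex $\Delta\subset H^4$ has inward unit normals $r_0,\dots,r_4$ with
$$r_i\circ r_j=-\cos(\pi/m_{ij}),$$
where $m_{ii}=1$, $m_{01}=m_{34}=5$, $m_{12}=m_{23}=3$, and $m_{ij}=2$ if $|i-j|>1$. Let $s_i$ be the reflection along $r_i$, and let $W=\langle s_0,\dots,s_4\rangle$. Let $x_i$ be the vertex of $\Delta$ not on $r_i^\perp$. Its stabilizer is $W_i=\langle s_j:j\ne i\rangle$, and the tangent space $T_i=x_i^\perp$ has basis $(r_j)_{j\neq i}$. A superscript $+$ on a group denotes its orientation-preserving subgroup.

The union $\mathcal C=W_4\Delta$ is a regular 120-cell with center $x_4$. It has a side $S\subset r_4^\perp$ with center $x_3$. Let $v\in T_4$ be the unit vector that points toward $x_3$.

We use the following classical facts, cf.\ \cite{CS,DV}. One can identify $T_4$ with the quaternions so that the directions of the 120 side centers form the binary icosahedral group $2I$. Adjacent sides have directions at angle $\pi/5$. The reflection $s_u$ along any $u\in 2I$ lies in $W_4$, and $W_4^+$ consists of the maps $u\mapsto puq^{-1}$ with $p,q\in 2I$.

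The vector $v$ is orthogonal to $r_0,r_1,r_2$, and $v\circ r_3>0$. As $s_3$ carries $S$ to an adjacent side, $1-2(v\circ r_3)^2=\cos(\pi/5)$, and so $v\circ r_3=\cos(2\pi/5)$. Put
$$(u_0,u_1,u_2,u_3,u_4)=(r_0,r_1,r_2,r_3,v).$$
These five vectors of $T_4$ have the same inner products as $r_0,\dots,r_4$, with one exception:
\begin{equation}\label{E:angle}
r_3\circ r_4=\cos(4\pi/5),\qquad u_3\circ u_4=\cos(2\pi/5).
\end{equation}

The translation $t=s_4s_v$ carries the side opposite $S$ to $S$. The group $\Gamma$ of the Davis manifold is generated by the conjugates of $t$ under $W_4^+$. It is torsion-free, with fundamental domain $\mathcal C$, and so it has index $|W_4|$ in $W$ \cite{D}. The \emph{inside-out} symmetry $\sigma$ of $\Delta$ is given by $r_i\mapsto r_{4-i}$. It preserves orientation, since this permutation is even. By Theorem 3 of \cite{RT1}, the normalizer of $\Gamma$ in ${\rm SO}^+(4,1)$ is $W^+\cup W^+\sigma$.

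Fix either orientation of $\mathbb R^{4,1}$. A basis $f$ of $x^\perp$, for $x\in H^4$, is \emph{positive} if $\det(f,x)>0$.

\begin{lemma}\label{L:orient}
For $i\le 3$, the linear map $T_i\to T_4$ that sends $r_j$ to $u_j$ for each $j\ne i$ is an orientation-reversing isomorphism.
\end{lemma}

\begin{proof}
The map is the restriction of the projection $L:\mathbb R^{4,1}\to T_4$ along $k=r_4-v$. If $f$ is a basis of $T_i$, then
$$-(k\circ x_i)\det(f,x_i)=\det(f,k)=\det(Lf,k)=-(k\circ x_4)\det(Lf,x_4).$$
Now $k\circ x_4=r_4\circ x_4>0$. The hyperplanes $v^\perp$ and $r_4^\perp$ of $H^4$ have the common perpendicular $[x_4,x_3]$, so $S$ lies strictly on the positive side of $v^\perp$. As $x_i\in S$, we have $k\circ x_i=-v\circ x_i<0$.
\end{proof}

\section{The Construction of the Fully Symmetric Spin Structure}\label{S:3}

We work in the Clifford algebra of $\mathbb R^{4,1}$, with $x^2=x\circ x$. The space-like unit vectors generate a double cover of ${\rm O}^+(4,1)$, in which $\pm x$ cover the reflection along $x$. Its even part is $\Spin^+(4,1)$. A hat on $W$, $W^+$, or $W_i$ denotes the preimage in this cover.

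If unit vectors $x,y$ make an angle $\varphi$ in a space-like plane, and $(x,f)$ is the orthonormal basis obtained from $(x,y)$ by the Gram--Schmidt process, then
\begin{equation}\label{E:exp}
xy=\cos\varphi+(\sin\varphi)xf=\exp(\varphi\, xf).
\end{equation}
Hence, we have the relations
\begin{equation}\label{E:rel}
(r_ir_j)^{m_{ij}}=(-1)^{m_{ij}-1}\qquad(0\le i,j\le 4).
\end{equation}
The generators $r_i$ and a central involution $-1$, subject to \eqref{E:rel}, present $\hat W$. Indeed, the group so presented maps onto $\hat W$, and its quotient by $\langle-1\rangle$ is $W$.

The vectors $u_i$ lie in $\hat W_4$. They also satisfy \eqref{E:rel}, because $(u_3u_4)^5=1$ by \eqref{E:angle} and \eqref{E:exp}. Therefore, there is a retraction
$$\pi:\hat W\to\hat W_4,\qquad \pi(r_i)=u_i,\quad \pi(-1)=-1.$$

\begin{theorem}\label{T:spin}
The group $\hat\Gamma=\ker\pi$ is a lift of $\Gamma$, and it defines the unique fully symmetric spin structure on $M$.
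\end{theorem}

\begin{proof}
The map $\pi$ covers a retraction $W\to W_4$ with $s_4\mapsto s_v$. The kernel of the latter contains the conjugates of $t$ and has index $|W_4|$, so it is $\Gamma$. As $\pi(-1)=-1$, each element of $\Gamma$ has exactly one preimage in $\hat\Gamma$. Thus $\hat\Gamma$ is a lift of $\Gamma$ that is normalized by $\hat W^+$.

Any other lift normalized by $\hat W^+$ differs from $\hat\Gamma$ by a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$ that is invariant under conjugation by $W^+$. The rotations $c=s_vs_3$ and $tc=s_4s_3$ have order 5, and so
$$1=(tc)^5=t\,(ctc^{-1})(c^2tc^{-2})(c^3tc^{-3})(c^4tc^{-4}).$$
Hence $\varepsilon(t)^5=1$. Therefore $\varepsilon(t)=1$, and $\varepsilon$ is trivial. This proves uniqueness.

Let $\hat\sigma\in\Spin^+(4,1)$ cover $\sigma$. Then $\hat\sigma\hat\Gamma\hat\sigma^{-1}$ is a lift of $\Gamma$ normalized by $\hat W^+$, so it equals $\hat\Gamma$. Thus, the spin structure is fully symmetric.
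\end{proof}

\section{The Group $\hat G$ and Its Spinorial Representations}\label{S:4}

Let $\mathcal S^\pm$ be the half-spin representations at a point $x$ of $H^4$. If $(f_1,f_2,f_3,f_4)$ is a positive orthonormal basis of $x^\perp$, then $-f_1f_2f_3f_4$ acts on $\mathcal S^\pm$ as $\pm1$. Consequently,
\begin{equation}\label{E:traces}
\exp(\alpha f_1f_2+\beta f_3f_4)\ \text{ has trace }\ 2\cos(\alpha\pm\beta)\ \text{ on }\ \mathcal S^\pm.
\end{equation}

Let $K_i=\hat W_i\cap \hat W^+$, and let $K=K_4=2I\times 2I$. We order the factors so that the \emph{traces} of $(p,q)\in K$ on $\mathcal S^+$ and $\mathcal S^-$ at $x_4$ are
$$a=2\,{\rm Re}(p),\qquad b=2\,{\rm Re}(q).$$
This is also the convention of \cite{RT2}. Let $\tau=(1+\sqrt5)/2$, and let a prime denote Galois conjugation in $\mathbb Q(\sqrt5)$. The conjugacy classes of $2I$ are distinguished by their traces, as in Table \ref{ta:1}. Hence, a class function on $K$ is a function of $(a,b)$.

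\begin{table}[ht]
$$\begin{array}{|l|ccccccccc|}\hline
\text{Trace} & 2&1&0&-1&-2&-\tau&-\tau'&\tau&\tau'\\ \hline
\text{Order} & 1&6&4&3&2&5&5&10&10\\
\text{Order of centralizer} &120&6&4&6&120&10&10&10&10\\ \hline
\end{array}$$
\caption{Traces and centralizers in $2I$}\label{ta:1}
\end{table}

The retraction $\pi$ identifies $\hat W^+/\hat\Gamma$ with $K$. Thus $K$ has index 2 in $\hat G$, and $\hat\sigma$ represents the other coset. Conjugation by $\hat\sigma$ is an automorphism $\theta$ of $K$, which replaces each $u_i$ by $u_{4-i}$ in any product of an even number of the $u_i$.

\begin{lemma}\label{L:theta}
The automorphism $\theta$ interchanges the factors of $K$. If $g$ has traces $(a,b)$, then $\theta(g)$ has traces $(b',a')$.
\end{lemma}

\begin{proof}
The factors of $K$ are the commutator subgroups of the preimages of the two minimal normal subgroups of $K/Z(K)=A_5\times A_5$. Hence $\theta$ preserves or interchanges them. An automorphism of $2I$ preserves orders and commutes with negation, so by Table \ref{ta:1} it either fixes all traces or conjugates all traces.

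By \eqref{E:exp} and \eqref{E:traces}, the element $u_0u_1$ has traces $(-\tau,-\tau)$, and its image $u_4u_3$ has traces $(-\tau',-\tau')$. Therefore $\theta$ acts on traces by $(a,b)\mapsto(a',b')$ if it preserves the factors, and by $(a,b)\mapsto(b',a')$ otherwise. The element $g=u_0u_1u_3u_4$ has traces $-\tau$ and $-\tau'$ in some order, and $\theta(g)=u_4u_3u_1u_0=g^{-1}$ has the same traces in the same order. This excludes the first case.
\end{proof}

\begin{lemma}\label{L:reps}
A spinorial representation $V$ of $\hat G$ has dimension divisible by $4$, and its character vanishes outside $K$. If $U$ is an irreducible spinorial representation of $K$, then $\Ind_K^{\hat G}U$ is irreducible.
\end{lemma}

\begin{proof}
The involution $z=(1,-1)$ is central in $K$, and $\theta(z)=-z$. Hence, each element outside $K$ interchanges the eigenspaces $V_+$ and $V_-$ of $z$, and so has trace zero. On $V_+$, the element $(-1,1)=-z$ acts as $-1$, so $({\bf i},1)$ and $({\bf j},1)$ anticommute. Taking determinants shows that $\dim V_+$ is even. Thus $4$ divides $\dim V=2\dim V_+$.

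The restriction of $\Ind_K^{\hat G} U$ to $K$ is $U\oplus(U\circ\theta)$. The summands are irreducible, they are not isomorphic because $z$ acts on them with opposite signs, and $\hat\sigma$ interchanges them. This gives irreducibility.
\end{proof}

Let ${\bf 2}$ and ${\bf 3}$ be the irreducible representations of $2I$ with characters $a$ and $a^2-1$, and let ${\bf 2'}$ and ${\bf 3'}$ be their Galois conjugates. Define
$$\Theta^+=\Ind_K^{\hat G}({\bf 3}\otimes{\bf 2}),\qquad \Theta^-=\Ind_K^{\hat G}({\bf 2}\otimes{\bf 3}).$$
These are irreducible, spinorial, and 12-dimensional. By Lemma \ref{L:theta}, they restrict to the representations
$$({\bf 2'}\otimes{\bf 3'})\oplus({\bf 3}\otimes{\bf 2})\quad\text{and}\quad({\bf 2}\otimes{\bf 3})\oplus({\bf 3'}\otimes{\bf 2'})$$
of $K$, which are their names in \cite{RT2}. In particular, $\Theta^+\not\cong\Theta^-$.

\section{Spin Numbers and the Vertices of the Simplex}\label{S:5}

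Let $g\in\hat G$ cover the isometry $\phi$ of $M$. At a fixed point $P$, let $D_P(g)$ be the trace of $g$ on $\mathcal S^+$ minus its trace on $\mathcal S^-$. The $G$-spin theorem (see \S 8 of \cite{AB}, \cite{AS}, and Theorem 6.16 of \cite{BGV}) expresses $\chi(g)$ as a sum over the components of the fixed set of $\phi$. An isolated point $P$ contributes $D_P(g)/\det(I-d\phi_P)$. A component $Y$ of positive dimension contributes the integral over $Y$ of the top-degree part of $\hat A(Y)\Psi(\Omega)$. Here $\hat A(Y)=1-p_1(Y)/24$ is the $\hat A$-form, $\Omega$ is the curvature form of the normal bundle, and $\Psi$ is a power series that depends on the action of $g$. If $Y$ is not orientable, the integrand is a density.

\begin{lemma}\label{L:fix}
A fixed point $P$ is isolated if and only if $D_P(g)\neq0$, and $\chi(g)$ is the sum of $1/D_P(g)$ over the isolated fixed points.
\end{lemma}

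\begin{proof}
At $P$, write $g$ as in \eqref{E:traces}. Then $D_P(g)=-4\sin\alpha\sin\beta$, and the rotation angles of $d\phi_P$ are $2\alpha$ and $2\beta$. Hence $\det(I-d\phi_P)=D_P(g)^2$.

A component $Y$ of positive dimension is totally geodesic. It is locally the intersection of $H^4$ with a linear subspace of $\mathbb R^{4,1}$, whose orthogonal complement is the normal space at every point. Thus $\Omega=0$. Also $p_1(Y)=0$ as a form, since $Y$ has constant curvature. The integrand therefore has no part of positive degree.
\end{proof}

Now let $g\in K$. The stabilizer in $W$ of a point of $H^4$ fixes pointwise the smallest face of the tessellation by copies of $\Delta$ that contains the point. So every isolated fixed point of $g$ is the image of a point of $Wx_i$ for some $i$; we say that it has \emph{type} $i$. Accordingly,
$$\chi=\chi_0+\chi_1+\chi_2+\chi_3+\chi_4\quad\text{on }K,$$
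where $\chi_i$ is the sum over the isolated fixed points of type $i$. As $\sigma$ interchanges the types $i$ and $4-i$, Lemma \ref{L:theta} gives
\begin{equation}\label{E:dual}
\chi_{4-i}(a,b)=\chi_i(b',a').
\end{equation}

We have $Wx_i=W^+x_i$, so the points of type $i$ form one orbit of $K$. The stabilizer of $\Gamma x_i$ is $\pi(K_i)$, and $\pi$ is injective on $K_i$, since $\hat\Gamma$ is torsion-free. For $h\in K_i$, the element $\pi(h)$ of $K$ acts on the spinors at $\Gamma x_i$ as $h\in\Spin(T_i)$ does. Let $D_i(h)$ be its difference of traces there. The formula for an induced class function reads
\begin{equation}\label{E:ind}
\chi_i(g)=\frac{|C_K(g)|}{|K_i|}\sum_h\frac1{D_i(h)},
\end{equation}
where $h$ runs over the elements of $K_i$ such that $D_i(h)\ne0$ and $\pi(h)$ is conjugate to $g$ in $K$.

Let $n(a,b)$ be half the order of the centralizer of an element of $2I$ of trace $a$ if $b=-a$, and let $n(a,b)=0$ otherwise. By Table \ref{ta:1}, we have $n(a,b)=n(b,a)=n(a',b')$.

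\begin{lemma}\label{L:34}
If $a=b$, then $\chi_3$ and $\chi_4$ vanish at $(a,b)$. Otherwise,
$$\chi_4(a,b)=\frac1{a-b},\qquad \chi_3(a,b)=-\frac{n(a,b)}{a-b}.$$
\end{lemma}

\begin{proof}
The only point of type 4 is $\Gamma x_4$, and $D_4=a-b$.

The map $T_3\to T_4$ of Lemma \ref{L:orient} is an isometry, since the exceptional inner product \eqref{E:angle} is not involved. The induced isomorphism of Clifford algebras restricts to $\pi$ on $K_3$. As the isometry reverses orientation, $D_3(h)=-D_4(\pi(h))$. Hence, the difference of traces of $g=(p,q)$ is $-(a-b)$ at every fixed point of type 3.

Suppose that $a\ne b$. The points of type 3 are the pairs of opposite side centers of $\mathcal C$, and so correspond to the pairs $\pm u$ in $2I$. Since $g$ fixes no nonzero vector of $T_4$, it fixes such a pair exactly when $puq^{-1}=-u$, that is, when $u^{-1}pu=-q$. This equation has $2n(a,b)$ solutions $u\in 2I$.
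\end{proof}

\begin{lemma}\label{L:2}
We have $\chi_2(b,a)=-\chi_2(a,b)$. Moreover,
$$\chi_2(-\tau,2)=24/\sqrt5,\qquad \chi_2(-\tau,-\tau')=2/\sqrt5,$$
and $\chi_2(-\tau,b)=0$ for all other $b$.
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process to $(r_3,r_4)$ and $(u_3,u_4)$ to get $(f_3,f_4)$ and $(f_3,f_4^*)$. By \eqref{E:angle} and \eqref{E:exp},
$$r_3r_4=\exp(\tfrac{4\pi}5f_3f_4),\qquad u_3u_4=\exp(\tfrac{2\pi}5f_3f_4^*).$$
Choose an orthonormal basis $(f_1,f_2)$ of the span of $r_0,r_1$ so that $(f_1,f_2,f_3,f_4^*)$ is positive in $T_4$. By Lemma \ref{L:orient}, the basis $(f_1,f_2,f_3,f_4)$ of $T_2$ is negative.

The group $W_2$ is a product of two dihedral groups of order 10, so $|K_2|=100$. Fifty elements of $K_2$ cover products of two reflections, and $D_2$ vanishes on them. The other fifty form the group generated by $-1$, $r_0r_1$, and $r_3r_4$. They and their images are
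$$h=\pm\exp(\alpha f_1f_2+2\beta f_3f_4),\qquad \pi(h)=\pm\exp(\alpha f_1f_2+\beta f_3f_4^*),$$
where $\alpha$ and $\beta$ are multiples of $2\pi/5$ modulo $2\pi$. By \eqref{E:traces}, the traces of $\pi(h)$ and the value of $D_2(h)$ are
$$(a,b)=\pm\big(2\cos(\alpha+\beta),\,2\cos(\alpha-\beta)\big),\qquad D_2(h)=\pm4\sin\alpha\sin2\beta,$$
with the same sign as in $h$. Replacing $\alpha$ by $-\alpha$ interchanges $a$ and $b$ and negates $D_2$. With \eqref{E:ind}, this proves the first assertion.

Let $a=-\tau$. Then the sign is $+$, we have $\alpha+\beta\equiv\pm4\pi/5$, and there are three possibilities for $b$.

1) If $b=-\tau$, then $\alpha\equiv0$ or $\beta\equiv0$, and so $D_2(h)=0$.

2) If $b=2$, then $\alpha\equiv\beta\equiv\pm2\pi/5$, and $D_2(h)=4\sin(2\pi/5)\sin(4\pi/5)=\sqrt5$. As $|C_K(g)|=1200$, Formula \eqref{E:ind} gives $12\cdot2/\sqrt5$.

3) If $b=-\tau'$, then $(\alpha,\beta)$ is $\pm(4\pi/5,2\pi/5)$ or $\pm(2\pi/5,4\pi/5)$. The respective values of $D_2(h)$ are $4\sin^2(4\pi/5)=\sqrt5/\tau$ and $-4\sin^2(2\pi/5)=-\sqrt5\,\tau$. As $|C_K(g)|=100$, Formula \eqref{E:ind} gives $2(\tau-\tau^{-1})/\sqrt5=2/\sqrt5$.
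\end{proof}

\section{The Determination of the $\hat G$-Index}\label{S:6}

We can now prove Theorem 9.1 of \cite{RT2}.

\begin{theorem}\label{T:main}
For the fully symmetric spin structure on the Davis hyperbolic $4$-manifold $M$, the following hold.
\begin{enumerate}
\item In $R(\hat G)$, we have $\Spin(\hat G,M)=\Theta^+-\Theta^-$, that is,
$$\Spin(\hat G,M)=\big[({\bf 2'}\otimes{\bf 3'})\oplus({\bf 3}\otimes{\bf 2})\big]-\big[({\bf 2}\otimes{\bf 3})\oplus({\bf 3'}\otimes{\bf 2'})\big].$$
\item We have $\rho^+\cong\Theta^+\oplus\rho$ and $\rho^-\cong\Theta^-\oplus\rho$ for some spinorial representation $\rho$ of $\hat G$.
\item The number $\dim(\mathcal H^+\oplus\mathcal H^-)$ is a multiple of $8$ and is at least $24$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\psi$ be the character of $\Theta^+-\Theta^-$. Both $\chi$ and $\psi$ vanish outside $K$ by Lemma \ref{L:reps}. On $K$, we have
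$$\psi=F-F',\qquad\text{where}\quad F(a,b)=(a^2-1)b-a(b^2-1).$$

Both $\chi$ and $\psi$ change sign when $(a,b)$ is replaced by any one of
$$(-a,-b),\qquad (b,a),\qquad (a',b').$$
For $\psi$, this is clear. For $\chi$, the first case holds because $\rho^\pm$ are spinorial, and the second follows from Lemmas \ref{L:34} and \ref{L:2} and Formula \eqref{E:dual}. The third follows from the second, since $\chi(b',a')=\chi(a,b)$.

In particular, $\chi=\psi=0$ when $a$ and $b$ are both rational. Every other pair can be brought by these substitutions to one with $a=-\tau$, so assume that $a=-\tau$. Put
$$Q=b^2+b-1=(b+\tau)(b+\tau').$$
As $\tau^2-1=\tau$, we have $F=\tau Q$, and so $\psi=\tau Q-(\tau Q)'$. By Lemma \ref{L:34} and Formula \eqref{E:dual}, the terms $\chi_0,\chi_1,\chi_3,\chi_4$ vanish if $b=-\tau$, and otherwise
$$\chi_0+\chi_4=\frac1{b'+\tau'}-\frac1{b+\tau},\qquad \chi_1+\chi_3=-n(-\tau,b)\,(\chi_0+\chi_4).$$
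Here $n(-\tau,b)$ is $5$ for $b=\tau$ and is $0$ for all other $b$. For rational $b$, these formulas reduce to $\psi=\sqrt5\,Q$ and $\chi_0+\chi_4=\sqrt5/Q$. Table \ref{ta:2} lists the resulting values, with $\chi_2$ taken from Lemma \ref{L:2}. In each column, the three middle entries add up to the last. Thus $\chi=\psi$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
$$\begin{array}{|c|ccccccccc|}\hline
b & 2&1&0&-1&-2&-\tau&-\tau'&\tau&\tau'\\
Q & 5&1&-1&-1&1&0&0&2\tau&2\tau'\\ \hline
\chi_0+\chi_4 & \frac1{\sqrt5}&\sqrt5&-\sqrt5&-\sqrt5&\sqrt5&0&-\frac2{\sqrt5}&-\frac{\sqrt5}2&0\\
\chi_1+\chi_3 & 0&0&0&0&0&0&0&\frac{5\sqrt5}2&0\\
\chi_2 & \frac{24}{\sqrt5}&0&0&0&0&0&\frac2{\sqrt5}&0&0\\ \hline
\psi & 5\sqrt5&\sqrt5&-\sqrt5&-\sqrt5&\sqrt5&0&0&2\sqrt5&0\\ \hline
\end{array}$$
\caption{The comparison of $\chi$ with $\psi$ for $a=-\tau$}\label{ta:2}
\end{table}

(2) By (1), we have $\rho^+\oplus\Theta^-\cong\rho^-\oplus\Theta^+$. As $\Theta^+$ and $\Theta^-$ are irreducible and not isomorphic, $\rho^+\cong\Theta^+\oplus\rho$ for some $\rho$, which is spinorial. Cancelling $\Theta^+$ gives $\rho^-\cong\Theta^-\oplus\rho$.

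(3) The dimension is $24+2\dim\rho$, and $4$ divides $\dim\rho$ by Lemma \ref{L:reps}.
\end{proof}

\subsection*{Remark}
We did not need the coordinate formulas for the local terms in Theorems 7.5 and 10.2 of \cite{RT2}, but they too have a short proof, valid in every dimension $2m$. Let $e$ be the last standard basis vector of $\mathbb R^{2m,1}$. A suitable multiple $c(x)$ of Clifford multiplication by $x$ is, for each $x\in H^{2m}$, the operator that equals $\pm1$ on the half-spinors $\mathcal S^\pm$ at $x$. Let $\hat\Phi\in\Spin^+(2m,1)$ cover an isometry $\Phi$ with an isolated fixed point $y$. The linear form $\ell(x)=\tr(c(x)\hat\Phi)$ is $\Phi$-invariant, so it vanishes on the image $y^\perp$ of $I-\Phi$. Hence $\ell(e)=y_{2m+1}\ell(y)$. The local term of \cite{AB} is $\ell(y)/\det(I-d\Phi_y)$, and $\ell(y)^2=(-1)^m\det(I-d\Phi_y)$. So the local term equals $(-1)^my_{2m+1}/\ell(e)$. In the matrix models of \cite{RT2}, we have $\ell(e)=2\,{\rm Re}(\hat\Phi_{11}-\hat\Phi_{22})$ for $m=2$ and $\ell(e)=-2{\bf i}\,{\rm Im}(\hat\Phi_{11})$ for $m=1$, which gives the two formulas.

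\end{document}
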